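# A short proof that noisy rank and selection need Ω(n log n/γ²) comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Mao and Weinberg proved that if comparisons are correct with probability (1+γ)/2, then Ω(n log n/γ²) of them are needed even to approximate the rank of an element, or the median. We prove this in about a page, using Bayes' rule, convexity and Cauchy–Schwarz. The proof gives a stronger, explicit bound. As a by-product we determine the leading constant for noisy selection, answering a question of Gu, Li and Xu.

## 1. Introduction

Let $0<\gamma<1$. A *noisy comparison* of two items is correct with probability $(1+\gamma)/2$, independently of all others. Algorithms may be adaptive and randomized, and may repeat comparisons.

In **Rank**, we compare items $a_1,\dots,a_n$ with an item $b$ and must estimate how many are below $b$. Equivalently, there is a hidden $x\in\{0,1\}^n$, a query to $i$ returns $x_i$ with probability $(1+\gamma)/2$ and $1-x_i$ otherwise, and we must estimate
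$$S=x_1+\dots+x_n .$$
In **Select** we must find the $k$-th smallest of $N$ items. In **Partition** we must find the set of the $k$ smallest.

Our subject is the main lower bound of Braverman, Mao and Weinberg. We do not revisit their bounds on the number of rounds.

> **Theorem** [BMW, Theorem 11]. Any algorithm that solves Rank to within $n^{3/8}/40$ with probability $2/3$ makes $\Omega(n\log n/\gamma^2)$ queries.

They deduce corresponding bounds for Select and Partition at the median. Here, as in their proof, $\gamma$ is bounded away from 1. This is necessary, since $n$ queries suffice at $\gamma=1$.

### Previous results and proofs

For exact answers and fixed $\gamma$, Feige, Raghavan, Peleg and Upfal [FRPU] proved that $k$-threshold and Select have complexity $\Theta(N\log(k/\delta))$, for error probability $\delta$ and $k\le N/2$. Their lower bound passes to a stronger two-phase query model. Wang, Ghaddar, Zhu and Wang [WGZW] and Gu, Li and Xu [GLX1] refined this method to obtain sharp constants for threshold and counting. The recent general lower bound of [GLX2] uses a three-phase version. Evans and Pippenger [EP] gave a simple average-case proof for parity. All these results concern exact answers.

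The proof in [BMW] is the only one I know for the approximate problem with the dependence on $\gamma$. It has three stages:

1. It splits each coordinate's answers into a drift part and a noise part, and bounds a moment of each.
2. Repeated use of Markov's inequality gives an event on which many coordinates remain uncertain.
3. The Berry–Esseen theorem is applied to those coordinates.

Two further simulations transfer the bound to Select.

### What is new

Put
$$D=\gamma\ln\frac{1+\gamma}{1-\gamma}\le\frac{2\gamma^2}{1-\gamma},$$
and let $Q$ be the number of queries made. We may always assume $\mathbb EQ<\infty$.

**Theorem 1.** *Let $t\ge0$ and $\varepsilon=2(t+1)/\sqrt n<1$. If an algorithm estimates $S$ to within $t$ with probability $s$ for uniformly random $x$, then*
$$\mathbb EQ\ \ge\ (s-\varepsilon)\,\frac nD\,\ln\frac1{\varepsilon^2}.$$

To recover the theorem of [BMW], take $t=n^{3/8}/40$, $s\ge2/3$ and $n\ge256$. Then $\varepsilon\le0.3\,n^{-1/8}\le0.15$, so
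$$\mathbb EQ\ \ge\ \frac{n\ln n}{8D}\ \ge\ \frac{1-\gamma}{16}\cdot\frac{n\ln n}{\gamma^2}.$$
Theorem 1 also allows any exponent below $1/2$ in place of $3/8$, and any constant success probability. It bounds the expected number of queries, not just the maximum.

**Corollary 2.** *Fix $s>0$, and let $k=N/2+O(1)$ and $t=o(\sqrt N)$. Suppose that on every order, with probability at least $s$, an algorithm solves Select with rank error at most $t$, or solves Partition with at most $t$ misplaced items. Then on some order its expected number of comparisons is at least*
$$(s-o(1))\,\frac ND\,\ln\frac N{(t+1)^2},$$
*where the $o(1)$ does not depend on $\gamma$.*

We keep from [BMW] the idea that the bits are independent given the answers, so that their sum is hard to predict. The new ingredient is a potential, the logarithm of the product of the posterior variances, which replaces stages 1 and 2. A short covariance computation replaces Berry–Esseen, and one observation replaces the two simulations.

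Sections 2 and 3 contain the entire proof. Section 4 is a separate application.

## 2. Proof of Theorem 1

**Lemma A (the variance decays slowly).** *Let the $x_i$ be independent with a common mean in $(0,1)$, and let $V_0=\operatorname{Var}S$. Given an algorithm's transcript (its coins and the answers it received), the $x_i$ are still independent, and the conditional variance $V$ of $S$ satisfies*
$$\mathbb E\ln(V_0/V)\le D\,\mathbb EQ/n .$$

*Proof.* At any moment, let $p_i$ be the posterior probability that $x_i=1$, and put
$$v_i=p_i(1-p_i),\qquad \Phi=\sum_i\ln(1/v_i).$$
An answer about $x_i$ multiplies the posterior by a function of $x_i$ alone. So the bits stay independent, and only $p_i$ changes.

Given the past, the two answers have probabilities $(1\pm\beta)/2$ for some $|\beta|\le\gamma$. If an answer of probability $r$ arrives, Bayes' rule multiplies $p_i$ and $1-p_i$ by $\frac{1+\gamma}{2r}$ and $\frac{1-\gamma}{2r}$ in some order. Thus it multiplies $v_i$ by $(1-\gamma^2)/(2r)^2$. The expected increase of $\Phi$ is therefore
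$$(1+\beta)\ln(1+\beta)+(1-\beta)\ln(1-\beta)-\ln(1-\gamma^2).$$
This is even and convex in $\beta$, so it is at most its value at $\beta=\gamma$, which is $D$.

Summing over the queries gives $\mathbb E\Phi_{\rm end}-\Phi_{\rm start}\le D\,\mathbb EQ$. (If $Q$ is unbounded, truncate and apply Fatou's lemma, as $\Phi\ge0$.) Finally, AM–GM gives $V=\sum_i v_i\ge ne^{-\Phi/n}$, with equality at the start. ∎

**Lemma B (large variance prevents guessing).** *If $S$ is a sum of independent bits $x_i$ and has variance $V>0$, then for every real $a$ and $t\ge 0$,*
$$\Pr[\,|S-a|\le t\,]\le (t+1)/\sqrt V .$$

The clipped test function below is a standard device in Stein's method [CGS].

*Proof.* Let $f(z)$ be $z-a$ clipped to the interval $[-t-1,\,t+1]$, and let $S_i=S-x_i$. The difference $f(S_i+1)-f(S_i)$ is always nonnegative, and it equals 1 when $|S-a|\le t$. Since $x_i$ is independent of $S_i$,
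$$\operatorname{Cov}(x_i,f(S))=\operatorname{Var}(x_i)\,\mathbb E[f(S_i+1)-f(S_i)]\ge\operatorname{Var}(x_i)\Pr[\,|S-a|\le t\,].$$
Sum over $i$ and apply Cauchy–Schwarz:
$$V\Pr[\,|S-a|\le t\,]\le\operatorname{Cov}(S,f(S))\le\sqrt{V\,\mathbb E[f(S)^2]}\le(t+1)\sqrt V. \tag{1}$$
∎

**Proof of Theorem 1.** Put $U=\ln(V_0/V)$ and $L=\ln(1/\varepsilon^2)$. Here $V_0=n/4\ge V$, so $U\ge0$. The transcript determines the output. By Lemma B, the probability of success given the transcript is at most
$$\min\{1,\ \varepsilon e^{U/2}\}\ \le\ \varepsilon+U/L .$$
This inequality is trivial for $U\ge L$. It holds on $[0,L]$ because the convex function $\varepsilon e^{U/2}$ equals $\varepsilon$ at $0$ and $1$ at $L$. Taking expectations and using Lemma A,
$$s\le\varepsilon+\frac{D\,\mathbb EQ}{nL}.$$
∎

## 3. Proof of Corollary 2

Given $x\in\{0,1\}^n$, build $N=n+m$ items. Give $a_i$ the value $-i$ if $x_i=1$, and $+i$ otherwise. Add *markers* $b_1<\dots<b_m$ with values in $(-1,1)$. Then $b_j$ has rank $S+j$.

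Essentially this order occurs in [BMW]. What simplifies the reduction is that **each comparison depends on at most one bit**. When $a_i$ is compared with a marker, or with some $a_j$ with $j<i$, it is the smaller item exactly when $x_i=1$. So one noisy query simulates this comparison exactly. Comparing two markers needs only a private coin.

Take $m=\lceil N^{2/3}\rceil$ and $x$ uniform. By Chebyshev's inequality, with probability $1-o(1)$ we have $t<k-S\le m-t$. Then all ranks within $t$ of $k$ belong to markers, and:

- a correct answer to Select is a marker $b_j$ with $|S+j-k|\le t$;
- a correct answer to Partition contains $j$ markers, where $|j-(k-S)|\le t$.

In both cases $k-j$ estimates $S$ to within $t$. Apply Theorem 1 with success probability $s-o(1)$ and $n=(1-o(1))N$. ∎

With $m=1$, the same simulation shows that the lower bound for Rank persists when the $a_i$ may also be compared with each other.

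## 4. Application: the exact constant for selection

Gu, Li and Xu [GLX1, Open Problem 2] ask for the leading constant in the complexity of Select. The two lemmas are accurate enough to determine it. By symmetry it suffices to treat $k\le(N+1)/2$.

**Theorem 3.** *Fix $\gamma$. Let $N\to\infty$, $\delta\to0$ and $1\le k\le(N+1)/2$. The optimal worst-case expected number of comparisons for solving Select exactly, with error probability at most $\delta$, is*
$$(1+o(1))\,\frac ND\,\Lambda,\qquad\text{where }\Lambda=\ln(k/\delta).$$

### Lower bound

**Case 1: $\delta\ge\exp(-k^{1/4})$.** Then $k\to\infty$. Use the construction of Section 3 with $m=2\lceil k^{2/3}\rceil$ and independent bits of mean $(k-m/2)/n$. Thus $n=(1-o(1))N$ and $V_0=\Theta(k)$.

By Chernoff's bound, rank $k$ belongs to a marker except with probability at most $2\exp(-k^{1/3}/3)\le\delta$. So we obtain an integer guess $a$ with $\Pr[S\ne a]\le2\delta$.

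Let $w$ be the probability that $S\ne a$ given the transcript. Apply (1) conditionally, with $t=0$. Then $\mathbb E[f(S)^2]=w$, so $V(1-w)^2\le w$. The event $G=\{w\le1/2\}$ has probability at least $1-4\delta$, and on it $V\le4w$. Since $\ln(1/z)\ge-z$,
$$\ln\frac{V_0}V\ \ge\ \begin{cases}\ln(V_0/\delta)-4w/\delta&\text{on }G,\\ -V/V_0&\text{otherwise.}\end{cases}$$
We have $\mathbb Ew\le2\delta$, and $\mathbb EV\le V_0$ by the law of total variance. Lemma A now gives
$$D\,\mathbb EQ/n\ \ge\ (1-4\delta)\ln(V_0/\delta)-9=(1-o(1))\Lambda .$$

**Case 2: $\delta<\exp(-k^{1/4})$.** Now $\Lambda=(1+o(1))\ln(1/\delta)$, and a standard change of measure suffices.

Fix the order $1<\dots<N$. For $i\ne k$, move item $i$ to just the other side of item $k$. This changes the correct answer. Let $Q_i$ count the comparisons, under the original order, of pairs that this move reverses.

The Kullback–Leibler divergence between the two laws of the transcript is $D\,\mathbb EQ_i$. The event that the output is $k$ has probability at least $1-\delta$ under the first law and at most $\delta$ under the second. By data processing (see [KCG, Lemma 1]),
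$$D\,\mathbb EQ_i\ge(1-2\delta)\ln\frac{1-\delta}{\delta}.$$
In each reversed pair, $i$ is the item farther from $k$, so different $i$ reverse disjoint sets of pairs. Hence
$$\mathbb EQ\ \ge\ \frac{N-1}{D}\,(1-2\delta)\ln\frac{1-\delta}\delta ,$$
as required. This inequality holds for all $k$ and all $\delta<1/2$. With $k=1$ it also gives the lower bound for finding the minimum in [BMW, Theorem 13].

### Upper bound

We combine Floyd–Rivest pivots [FR] with the asymmetric sequential test used in [GLX1]. We also use the algorithm $\mathsf F$ of [FRPU]: for fixed $\gamma$ and $\delta<1/2$, it finds the $j$-th smallest of $M$ items, with error probability at most $\delta$, in $O(M\log(j/\delta))$ comparisons.

Put $\lambda=\frac{1+\gamma}{1-\gamma}$, so that $D=\gamma\ln\lambda$, and put $B=\lceil\sqrt\Lambda\rceil$. To *test* a claim about two items *at level $A$*, compare them repeatedly and track the number of agreeing answers minus disagreeing ones. Confirm the claim at $+A$ and abandon it at $-B$. By gambler's ruin and Wald's identity:

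- a true claim has expected cost at most $A/\gamma$, and is abandoned with probability at most $\lambda^{-B}$;
- a false claim has expected cost at most $B/\gamma$, and is confirmed with probability at most $\lambda^{-A}$.

The algorithm is as follows.

1. Sort a random sample of $M=\lceil\sqrt N\rceil$ items by majority votes, using $O(M\log^2N)$ comparisons, with error probability at most $1/N$. Let $\ell$ and $h$ be the items in positions $\lfloor kM/N-M^{2/3}\rfloor$ and $\lceil kM/N+M^{2/3}\rceil$. If the first position is below 1, let $\ell=-\infty$, of rank 0, and skip all comparisons with it.
2. For every other item $u$, test "$u>h$" at level $A=\lceil\log_\lambda(k/\delta)\rceil$. If this is confirmed, discard $u$ as *high*. Otherwise test "$u<\ell$" at level $A'=\lceil\log_\lambda(N/\delta)\rceil$, and if that is confirmed, discard $u$ as *low*. Let $d$ be the number of low items.
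3. Use $\mathsf F$ to find the $(k-d)$-th smallest remaining item $z$. Check that $\ell\le z\le h$ by majority votes, with error probability at most $\delta$, and if so output $z$. If the check fails or $k-d$ is out of range, run $\mathsf F$ on all $N$ items instead.

*Correctness.* Whatever the pivots, the following all hold except with probability $5\delta$: none of the $k$ smallest items is falsely confirmed high, no item is falsely confirmed low, and the check and both calls to $\mathsf F$ are correct.

Suppose they hold and $z$ passes the check. All low items are below $\ell\le z$, so $z$ is the $k$-th smallest item not discarded as high. Thus $h\ge z$ has rank at least $k$. The claim "$u>h$" is then false for each of the $k$ smallest items, so none of them was discarded as high. Hence $z$ has rank $k$.

*Cost.* Call the pivots *good* if $\operatorname{rank}\ell\le k\le\operatorname{rank}h$ and both ranks are within $3NM^{-1/3}$ of $k$. The number of sampled items among the $j$ smallest has mean $jM/N$ and variance at most $M$. By Chebyshev's inequality, the pivots are bad with probability $O(N^{-1/6})$. The expected cost is then $O(N(\Lambda+\log N))$, so bad pivots contribute $o(N\Lambda)$.

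With good pivots, at most one of the two claims is true for each item, and fewer than $k$ items are below $\ell$. So step 2 has expected cost at most
$$\frac{N(A+2B)+k(A'-A)}\gamma=(1+o(1))\frac{N\Lambda}D,$$
where we used $k\ln(N/k)\le N$.

The expected number of remaining items is $o(N)+N\lambda^{-B}=o(N)$. Step 1, the first call to $\mathsf F$ and the check therefore cost $o(N\Lambda)$. The second call to $\mathsf F$ happens only after one of the errors listed above, so it contributes $O(\delta N\Lambda)=o(N\Lambda)$. Replacing $\delta$ by $\delta/5$ completes the proof. ∎
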